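\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathrsfs,enumitem,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\BG}{BG}
\newcommand{\N}{\mathbb{N}}
\setlist[enumerate,1]{label=(\alph*)}

\begin{document}
\title{Automatic continuity for homeomorphism groups of Boolean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

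\begin{abstract}
A countable Boolean ring and its Stone space are \emph{separative} if finite sums of compact open sets satisfy the cancellation law $2A\cong A+B\cong 2B\Rightarrow A\cong B$. Every primitive space is separative. We show that the homeomorphism group of a separative space has automatic continuity iff it has the small index property, iff every Hausdorff abelian quotient of an open subgroup is countable. For separative spaces this answers a question of Mann. Automatic continuity was previously known for stable spaces, by work of Bestvina, Domat and Rafi.

For a primitive space, compact or not, we express the criterion in terms of the canonical trim partition. Our theorem holds more generally for separative closed full groups. In particular it gives both properties for the group of homeomorphisms preserving any good measure on the Cantor set, and for the closure of the full group of any minimal homeomorphism. We also settle two problems left open by Bestvina, Domat and Rafi.
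\end{abstract}
\maketitle

\section{Introduction}

Much of the structure theory of countable Boolean algebras describes how homeomorphisms move the points and compact open subsets of a Stone space. The structure diagram of Hanf~\cite{Hanf} records the types of the pseudo-indecomposable sets, and the orbit diagram of Myers~\cite{Myers} records the orbits of points. For a primitive \emph{$\omega$-Stone space} $W$ (the Stone space of a countable Boolean ring, with or without a $1$), Apps~\cite{AppsStone,Apps} showed that both diagrams can be recovered from a canonical \emph{trim partition} of $W$. One would like to know what such invariants say about the Polish group $\Homeo(W)$, which is the automorphism group of the ring.

This paper concerns the extent to which the topology of that group is determined by its algebra. A Polish group has \emph{automatic continuity} if every homomorphism from it to a separable topological group is continuous. It has the \emph{small index property} if every subgroup of index less than $2^{\aleph_0}$ is open. The small index property was proved for discrete $W$ by Dixon, Neumann and Thomas~\cite{DNT}, and for the Cantor set by Truss~\cite{Truss}. Automatic continuity in these two cases is due to Kechris and Rosendal~\cite{KR} and to Rosendal and Solecki~\cite{RS}; see also~\cite{Kw}.

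Mann~\cite{Mann} found a compact $W$ for which both properties fail, because $\Homeo(W)$ maps onto an infinite product of finite groups. She asked which conditions on a closed subset of the Cantor set ensure automatic continuity~\cite[Question~2.5]{Mann}. The strongest result known to us is that of Bestvina, Domat and Rafi~\cite[Theorem~B]{BDR}. They proved automatic continuity for compact \emph{stable} spaces, in which every point has a base of neighbourhoods that are homeomorphic as pointed spaces. Stable spaces are primitive. Beyond them, they asked whether Mann's obstruction is the only one~\cite[Question~1.5]{BDR}, and they gave an explicit unstable example that they could not decide.

We give a necessary and sufficient condition, with no assumption of local homogeneity. Call $W$ \emph{separative} if $2A\cong A+B\cong 2B$ implies $A\cong B$ for all compact open subsets $A$ and $B$ of $W\times\N$, where $+$ is disjoint union. Our main result (Theorem~\ref{thm:main}) shows that for separative $W$ the following are equivalent:
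\begin{enumerate}
\item \emph{$\Homeo(W)$ has automatic continuity;}
\item \emph{$\Homeo(W)$ has the small index property;}
\item \emph{for every open subgroup $U$ of $\Homeo(W)$, the closure of the commutator subgroup $[U,U]$ is open.}
\end{enumerate}
Thus the only obstructions to either property are abelian, and they are detected by continuous homomorphisms. The theorem is proved for separative \emph{closed full groups}, which we introduce in Section~\ref{sec:defs}. It therefore applies also to groups that preserve colourings or measures.

Section~\ref{sec:bounded} is algebraic. We show that under (c), every homeomorphism close to the identity is a product of $224$ elements, each lying in a product of finite alternating groups. Separativity is used only here. Its role resembles the one it plays in the $K_1$-theory of exchange rings~\cite{AGOR}. The infinite products that we use descend from those of Anderson~\cite{Anderson} and Fathi~\cite{Fathi}.

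In Section~\ref{sec:AC} we deduce (a) and (b) from this factorisation. The usual proofs of automatic continuity~\cite{RS,Mann,BDR} control a homomorphism on some small set, and then compress large sets into it. An invariant measure makes this impossible. For measure algebras the difficulty was overcome by means of generic tuples~\cite{BBM}. We show instead that a discontinuity persists, almost undiminished, on the centraliser of a suitable element of order $3$. A descending sequence of such centralisers then gives a contradiction.

Finally, in Section~\ref{sec:examples} we translate (c) into a condition on the canonical trim partition of a primitive space. It holds for all the \emph{bounded} spaces of~\cite{Apps}, but it is not determined by the extended PO system of the space. We then answer the question of Bestvina, Domat and Rafi, decide their example, and treat measure-preserving groups.

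Non-separative spaces exist, by Ketonen's theorem~\cite{Ketonen}. For these we obtain a necessary condition and a sufficient condition, but we do not prove that the two coincide. Throughout, maps act on the left, $[g,h]=ghg^{-1}h^{-1}$, and topological groups are Hausdorff. We refer to~\cite{Kechris} for descriptive set theory and to~\cite{RSu} for a survey of automatic continuity.

\section{\label{sec:defs}Closed full groups: definitions and basic properties}

\begin{definition}[\emph{Closed full groups}]
Let $X$ be a compact metrisable Stone space with a fixed metric, and give $\Homeo(X)$ the topology of uniform convergence. A subgroup $G$ is \emph{full} if it contains every homeomorphism that agrees locally with elements of $G$. From now on $G$ denotes a closed full subgroup of $\Homeo(X)$.

Let $\widetilde X=X\times\N$, and identify $X$ with $X\times\{0\}$. The \emph{orbits} in $\widetilde X$ are the sets $Gx\times\N$. An \emph{isomorphism} between compact open subsets of $\widetilde X$ is a homeomorphism that is locally of the form $(x,i)\mapsto(gx,j)$ with $g\in G$. For compact open $C$, let $G_C$ be the group of isomorphisms of $C$ with itself, extended by the identity outside $C$.

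A \emph{transposition} is a map that exchanges two disjoint (possibly empty) compact open sets by an isomorphism and its inverse, and fixes all other points. We write $\Sigma_C$ for the subgroup of $G_C$ generated by its transpositions.
\end{definition}

A \emph{partition} of a compact open set $C$ will be a finite partition $\mathcal P$ into compact open sets. The subgroups $G_{\mathcal P}=\prod_{P\in\mathcal P}G_P$ form a base of neighbourhoods of $1$ in $G_C$. If $C\subseteq X$, then $G_{\mathcal P}$ is a closed full group on $C$. Two distinct points of an orbit can be exchanged by a transposition of arbitrarily small neighbourhoods, so the orbits of $G_C$ are the traces on $C$ of the orbits of $G$.

A map is \emph{supported in} a set if it fixes all points outside that set. If $g_n\to1$ in $G$ and the $g_n$ are supported in disjoint clopen sets, then $\prod g_n$ converges in $G$.

\emph{Notation}: For $A\subseteq\widetilde X$, let $\sat A$ be the set of points of $X$ whose orbit meets $A$; it is open if $A$ is. For open $O\subseteq X$, let $I(O)$ be the set of points of $X$ whose orbit meets $O$ in an infinite set. For clopen $A\subseteq X$ put
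\[
Y_A=A\cap I(A),\qquad F_A=A-I(A).
\]
Thus $F_A$ is the union of the finite orbits of $G_A$.

\begin{definition}[\emph{Separativity}]
For an invariant open set $J\subseteq X$, let $M(J)$ be the commutative monoid of isomorphism classes $[C]$ of compact open subsets of $J\times\N$, under disjoint union. We say that $G$ is \emph{separative} if $2a=a+b=2b$ implies $a=b$ in $M(J)$, where $J$ is the set of points not fixed by $G$.
\end{definition}

By compactness, $\sat C\subseteq\sat A$ iff $[C]$ is a summand of a multiple of $[A]$. So by \cite[Lemma~2.1]{AGOP}, separativity gives the following law in this monoid:
\begin{equation}\label{eq:sep}
[A]+[C]=[B]+[C]\ \text{ and }\ \sat C\subseteq\sat A\cap\sat B\quad\Longrightarrow\quad[A]=[B].
\end{equation}

\begin{remark}\label{rem:W}
Let $W$ be an $\omega$-Stone space and $X=W\cup\{\infty\}$ its one-point compactification, with $\infty$ isolated if $W$ is compact. Then $G=\Homeo(W)$ is the stabiliser of $\infty$, and is a closed full group on $X$.

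Let $\phi$ be a homeomorphism between open subsets of $W$. If $\phi x\neq x$, then $\phi$ agrees near $x$ with an involution in $G$. If $\phi x=x$ but $gx\neq x$ for some $g\in G$, the same is true of $g\phi$. So away from the fixed points of $G$, isomorphism just means homeomorphism. Hence $G$ is separative if $W$ is.
\end{remark}

\begin{definition}[\emph{Towers and alternating elements}]
A \emph{tower of height $n$} is a list of $n$ disjoint non-empty compact open sets, its \emph{levels}, with a chosen isomorphism from the first level to each of the others. The group $\Sym(n)$ acts on it by \emph{level permutations}. We \emph{subdivide} a tower by partitioning one level and transporting the partition to the others.

An \emph{alternating system} in a clopen set $A\subseteq X$ is a finite or infinite sequence of disjoint towers in $A$, of heights $m_j\geqslant5$. If it is infinite, we require that $m_j\to\infty$ and that the diameters of the towers (the unions of their levels) tend to $0$. Such a system defines a continuous embedding of $\prod\Alt(m_j)$ in $G_A$. Elements of the image are \emph{alternating elements of $G_A$}. They are \emph{finite} if the system is finite, and have \emph{height at least $m$} if every $m_j\geqslant m$.
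\end{definition}

The following facts will be in constant use.

\begin{proposition}[Towers]\label{prop:towers}
Let $O\subseteq X$ be open and $V\subseteq\widetilde X$ compact open.
\begin{description}
\item[TW1] Suppose that $V$ is disjoint from the union $U$ of finitely many disjoint towers, and that $\sat V\subseteq\sat U$. After subdividing the towers, we can \emph{attach} $V$ to them, that is, partition $V$ into further levels. This can be done along any given isomorphism from $V$ onto a subset of $U$.
\item[TW2] If $K\subseteq O$ is compact and each orbit meeting $K$ has at least $n$ points in $O$, then $K$ is covered by finitely many disjoint towers in $O$ with heights in $[n,2n)$. In particular, if $\sat V\subseteq I(O)$, there are such towers whose union meets every orbit that meets $V$.
\item[TW3] There are disjoint open sets $O',O''\subseteq O$ with $I(O')=I(O'')=I(O)$.
\item[TW4] A level permutation of finitely many disjoint towers is a product of two transpositions, which move only points that it moves.
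\item[TW5] If $g,h\in G_V$ and $tV\cap V=\emptyset$, then $[g,h]=[[g,t],h]$. This is a product of four conjugates of $t^{\pm1}$ by elements of $\langle g,h\rangle$.
\end{description}
\end{proposition}

\begin{proof}
For TW1, use compactness to partition $V$ into sets that are isomorphic to subsets of levels. Then subdivide so that these subsets are unions of levels.

For TW2, cover $K$ by finitely many towers of height $n$ in $O$, and incorporate them one at a time. Subdivide the next tower so that each level lies inside or outside the union of the towers already built. Keep the parts that lie wholly outside, and attach the outside levels of the other parts by TW1. At the end, cut any tower of height at least $2n$ into shorter ones. For the last assertion, let $K$ be a suitable finite union of towers of height $n$.

For TW3, let $\Gamma$ be a countable dense subgroup of $G$. List the pairs $(A_n,\gamma_n)$ such that $\gamma_n\in\Gamma$ and $A_n$ and $\gamma_nA_n$ are disjoint clopen subsets of $O$. Recursively put
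\[
A_n'=A_n-(U_n\cup\gamma_n^{-1}U_n),\qquad\text{where }U_n=\bigcup_{i<n}(A_i'\cup\gamma_iA_i').
\]
Let $O'=\bigcup A_n'$ and $O''=\bigcup\gamma_nA_n'$. Each $\Gamma$-orbit has equally many points in $O'$ and $O''$, and at most one other point in $O$. The result follows, as $\Gamma x$ is dense in $Gx$.

TW4 holds because every cycle is a product of two involutions of its support. TW5 holds because $tg^{-1}t^{-1}$ commutes with $g$ and $h$.
\end{proof}

\begin{definition}[\emph{Local perfectness and bounded generation}]
We say that $G$ is \emph{locally perfect} if $\overline{[U,U]}$ is open for every open subgroup $U$. Equivalently, $\overline{[G_A,G_A]}$ is open in $G_A$ for every clopen $A\subseteq X$.

We say that $G$ satisfies $\BG(k)$ if, for every clopen $A\subseteq X$ and every $m$, the products of $k$ alternating elements of $G_A$ of height at least $m$ form a neighbourhood of $1$ in $G_A$.
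\end{definition}

\begin{remark}\label{rem:BG}
Both properties pass to the groups $G_{\mathcal P}$, where $\mathcal P$ partitions a clopen subset of $X$. Every element of $\prod\Alt(m_j)$ is a commutator~\cite{Ore}. So if $G$ satisfies $\BG(k)$ and $U$ is an open subgroup of $G_A$, then the products of $k$ commutators of elements of $U$ form a neighbourhood of $1$ in $G_A$. In particular, $G$ is locally perfect.
\end{remark}

\begin{lemma}[Finite orbits]\label{lem:finite}
Let $G$ be locally perfect and $A\subseteq X$ clopen. There is a partition $\mathcal P$ of $A$ such that each finite orbit of $G_A$ meets each member of $\mathcal P$ at most once. Consequently these orbits have bounded size, $G_{\mathcal P}$ fixes $F_A$ pointwise, $I(A)$ is open and $F_A$ is closed.
\end{lemma}

\begin{proof}
Choose $\mathcal P$ with $G_{\mathcal P}\leqslant\overline{[G_A,G_A]}$. Then $G_{\mathcal P}$ acts by even permutations on each finite orbit. If two points of such an orbit lay in one member of $\mathcal P$, a transposition of small neighbourhoods of them would contradict this. It follows that $x\in I(A)$ iff the orbit of $x$ has more than $|\mathcal P|$ points in $A$, which is an open condition.
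\end{proof}

\section{\label{sec:bounded}Separative groups and bounded generation}

This section is devoted to the following result, and its hypotheses are in force throughout.

\begin{theorem}[Bounded generation]\label{thm:BG}
If $G$ is separative and locally perfect, then $G$ satisfies $\BG(224)$.
\end{theorem}

We shall see that a generic element near $1$ is an infinite product of elements with small disjoint supports. We pass these along a sequence of disjoint sets at finer and finer scales, using a bounded number of alternating elements at each step. The odd steps can be performed simultaneously, and so can the even ones.

\subsection{Two consequences of separativity}

The first allows us to keep away from finite orbits. For clopen $A\subseteq X$, let $\Delta(A)$ be the union of the groups $[G_C,G_C]$ over all compact open $C\subseteq Y_A$.

\begin{lemma}\label{lem:cutoff}
$\overline{\Delta(A)}$ is an open subgroup of $G_A$.
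\end{lemma}

\begin{proof}
Let $U$ be the pointwise stabiliser of $F_A$ in $G_A$, which is open by Lemma~\ref{lem:finite}. Let $H$ be the union of the groups $G_C$ with $C\subseteq Y_A$. It is enough to show that $[U,U]\subseteq\overline H$. For then $\overline H$ is open by local perfectness, and hence so is $\overline{[H,H]}=\overline{\Delta(A)}$.

Let $f\in[U,U]$, let $\mathcal R$ be a partition of $A$, and let $R\in\mathcal R$. Put $J=\sat(R\cap Y_A)$. For $g\in U$ the sets $gR-R$ and $R-gR$ are compact open subsets of $J\cap Y_A$, and
\[
g\mapsto[gR-R]-[R-gR]
\]
is a homomorphism from $U$ to the Grothendieck group of $M(J)$. It vanishes at $f$. So $[fR-R]+[Z]=[R-fR]+[Z]$ for some compact open $Z\subseteq J\times\N$.

Every orbit in $J$ meets both $R\cap Y_A$ and $fR\cap Y_A$. Hence every sufficiently large compact open $C\subseteq Y_A$ contains $fR-R$ and $R-fR$ and satisfies $\sat Z\subseteq\sat(C\cap R)\cap\sat(C\cap fR)$. Adding $[C\cap R\cap fR]$ to both sides and applying~\eqref{eq:sep}, we obtain $C\cap R\cong C\cap fR$.

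Choose one $C$ that works for all $R\in\mathcal R$. These isomorphisms combine to give $h\in G_C$ with $hR=fR$ for all $R\in\mathcal R$. Thus $f\in HG_{\mathcal R}$ for every $\mathcal R$, as required.
\end{proof}

The second consequence allows us to clear a set $V$ out of the support of an element. The number of transpositions needed does not depend on how small the available space is in comparison with $V$.

\begin{lemma}[Folding]\label{lem:fold}
Let $V\subseteq C$ be compact open subsets of $\widetilde X$, and let $g\in G_C$. Let $O\subseteq X$ be open and disjoint from $C$, with $\sat V\subseteq I(O)$. Then there are a compact open $R\subseteq O\cap\sat V$ and a product $e$ of seven transpositions in $G_{C\cup R}$, each supported in $(\sat V)\times\N$, such that $e^{-1}g\in G_{(C-V)\cup R}$.
\end{lemma}

\begin{proof}
We may assume that $V\neq\emptyset$ and $O\subseteq\sat V$. Take $O'$ and $O''$ as in TW3. Choose a compact open $U\subseteq O'$ with $\sat U=\sat V$, regard it as a tower of height $1$, and attach $V$ to it. Collecting levels, we obtain a partition $V=V_1\cup\dots\cup V_n$ in which each $V_i$ is isomorphic to a subset of $V_{i+1}$, where $V_{n+1}=U$.

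By TW2 there are disjoint, mutually isomorphic compact open subsets $T_1,\dots,T_{n+1}$, $T_1',\dots,T_n'$ of $O''$, each with saturation $\sat V$. Let $R$ be the union of these sets and $U$, and put $B_i=V_i\cup T_i$. Let $\tau$ be a transposition exchanging $T_i$ with $T_i'$ for all $i\leqslant n$, and put $g_1=\tau g$.

Suppose that $i\leqslant n$, and that $g_i$ preserves $B_1,\dots,B_{i-1}$ and exchanges $T_j$ with $T_j'$ for $i\leqslant j\leqslant n$. Then $T_i\subseteq B_i-g_iB_i$ and $T_i'\subseteq g_iB_i-B_i$. So~\eqref{eq:sep} allows us to cancel $B_i\cap g_iB_i$ from $B_i\cong g_iB_i$, and there is a transposition $\tau_i$ exchanging $B_i-g_iB_i$ with $g_iB_i-B_i$. It fixes $B_j$ pointwise for $j<i$, and $T_j\cup T_j'$ pointwise for $i<j\leqslant n$. Hence $g_{i+1}=\tau_ig_i$ continues the induction. We obtain
\[
g=\tau\,(\tau_1\cdots\tau_n)\,g_{n+1},
\]
where $g_{n+1}$ preserves each of $B_1,\dots,B_n$.

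Now $\tau_i$ exchanges a subset of $B_i$ with a set disjoint from $B_1\cup\dots\cup B_i$. Start from $(C\cup R)-(B_1\cup\dots\cup B_n)$ as a tower of height $1$. For $i=n,\dots,1$ in turn, attach the part of $B_i$ moved by $\tau_i$ along $\tau_i$, and add the rest of $B_i$ as a tower of height $1$. Every $\tau_i$ is a level permutation of the resulting towers. By TW4, $\tau_1\cdots\tau_n$ is a product of two transpositions.

Finally, for $i\leqslant n$ let $\theta_i$ be a transposition exchanging $B_i$ with a subset of $B_{i+1}$. For $k_i\in G_{B_i}$, the element $d_i=[k_i,\theta_i]$ is a product of two transpositions supported in $B_i\cup B_{i+1}$. So $d=(d_1d_3\cdots)(d_2d_4\cdots)$ is a product of four transpositions. On $B_1$ it equals $k_1$. On $B_i$, for $1<i\leqslant n$, it is the product in some order of $k_i$ and $\theta_{i-1}k_{i-1}^{-1}\theta_{i-1}$. We can therefore choose $k_1,\dots,k_n$ successively so that $d$ agrees with $g_{n+1}$ on $B_1\cup\dots\cup B_n$. Take $e=\tau(\tau_1\cdots\tau_n)d$.
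\end{proof}

\subsection{Passing to a finer scale}

For an invariant open set $J\subseteq X$, let $E(J)$ be the union of the groups $\overline{\Sigma_C}$ over all compact open $C\subseteq J\times\N$, with closures taken in $G_C$. This is a group, and it is normalised by every $G_{C'}$. By TW5 it contains $\overline{[G_C,G_C]}$ for $C\subseteq J\times\N$, since $C$ has a disjoint copy in $J\times\N$.

\begin{lemma}\label{lem:MV}
If $J_1$ and $J_2$ are invariant open sets, then $E(J_1\cup J_2)=E(J_1)E(J_2)$.
\end{lemma}

\begin{proof}
The right side is a subgroup of the left. Let $C\subseteq(J_1\cup J_2)\times\N$ be compact open, and put $H=G_C\cap E(J_1)E(J_2)$. Partition $C$ into sets $B$, each contained in some $J_l\times\{n\}$. Then $H$ contains $\prod_B\overline{[G_B,G_B]}$, so it is open and hence closed in $G_C$. Each transposition in $G_C$ is the product of one supported in $J_1\times\N$ and one supported in $J_2\times\N$. Hence $H$ contains $\overline{\Sigma_C}$.
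\end{proof}

\begin{proposition}\label{prop:step}
Let $O_1,O_2\subseteq X$ be disjoint open sets such that each $I_l=I(O_l)$ is open. Let $C\subseteq X$ be clopen and disjoint from both, let $f\in G_C\cap E(I_1\cup I_2)$, and let $m\geqslant5$. Then there are clopen sets $R_l\subseteq O_l$ with $I(O_l-R_l)=I_l$, and elements $f_l\in G_{R_l}\cap E(I_l)$, such that
\[
f=af_1f_2,
\]
where $a$ is a product of $14$ finite alternating elements of $G_{C\cup R_1\cup R_2}$ of height at least $m$.
\end{proposition}

\begin{proof}
By TW3, choose disjoint open subsets $O_l^0,\dots,O_l^3$ of $O_l\cap I_l$ with $I(O_l^s)=I_l$ for each $s$. We will let $R_l$ be the union of the finitely many compact open subsets of $O_l$ used below. None of these meets $O_l^0$, so $I(O_l-R_l)=I_l$.

\textbf{Step 1}: By Lemma~\ref{lem:MV} we have $f=e_1e_2$, with $e_l\in G_{C_l}\cap E(I_l)$ and $C_l\subseteq I_l\times\N$. Conjugating by a transposition that fixes $C$ pointwise, we may assume that $(C_1\cup C_2)\cap X\subseteq C$. As $e_2=e_1^{-1}f$, it is supported in $(C\cap C_2)\cup V$, where $V=(C_1\cap C_2)-C$. Note that $\sat V\subseteq I_1\cap I_2$.

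Apply Lemma~\ref{lem:fold} to $e_2$, $V$ and $O_1^1$. We get $e\in E(I_1\cap I_2)$ and $R\subseteq O_1^1$ such that $h_2=e^{-1}e_2$ is supported in $C\cup R$. Then so is $h_1=e_1e=fh_2^{-1}$. Thus $f=h_1h_2$, where $h_l\in G_{C_l'}\cap E(I_l)$ for some compact open $C_l'\subseteq(C\cup R)\cap I_l$.

\textbf{Step 2}: Apply Lemma~\ref{lem:fold} to $h_l$, with $V=C_l'$ and $O=O_l^2$. This gives $h_l=\sigma_1\cdots\sigma_7h_l'$. Here the $\sigma_i$ are transpositions supported in $C_l'\cup O_l^2$, and $h_l'\in E(I_l)$ is supported in a compact subset of $O_l^2$.

\textbf{Step 3}: Let $\sigma_i$ exchange $B$ and $B'$. By TW2, choose towers of height at least $m$ in $O_l^3$ whose union meets every orbit that meets $B$. Attach $B$, and then attach $B'$ along $\sigma_i$, so that $\sigma_i$ becomes a level permutation. Let $\sigma_i'$ exchange two levels lying in $O_l^3$ in each tower on which $\sigma_i$ is odd. Then $\sigma_i=\alpha_i\sigma_i'$, where $\alpha_i$ is a finite alternating element of height at least $m$.

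Put $f_l=\sigma_1'\cdots\sigma_7'h_l'\in G_{R_l}\cap E(I_l)$. Then $h_l=a_lf_l$, where $a_l$ is a product of conjugates of $\alpha_1,\dots,\alpha_7$. Conjugation in $G_{C\cup R_1\cup R_2}$ preserves finite alternating elements and their heights. So $a=a_1\cdot f_1a_2f_1^{-1}$ has the required form.
\end{proof}

\subsection{Chains}

Fix a clopen set $A\subseteq X$, and partitions $\mathcal P_1=\{A\},\mathcal P_2,\dots$ of $A$ with mesh tending to $0$, such that each member of $\mathcal P_j$ is the union of at most two members of $\mathcal P_{j+1}$.

\begin{definition}[\emph{Chains and blocks}]
A \emph{chain} is a sequence of disjoint clopen sets $D_1,D_2,\ldots\subseteq A$ such that for all $j$ and all $P\in\mathcal P_j$:
\begin{description}
\item[C1] $D_j\cap P$ is a finite disjoint union of towers of heights $3$, $4$ or $5$;
\item[C2] $\sat(D_j\cap P)\subseteq I\bigl(P\cap\bigcup_{i\geqslant j}D_i\bigr)$.
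\end{description}
The sets $D_j\cap P$ are the \emph{blocks} of the chain.
\end{definition}

\begin{proposition}\label{prop:chain}
Suppose that $c_D\in G_D\cap E(\sat D)$ for each block $D$ of a chain, and let $m\geqslant5$. Then $\prod_Dc_D$ is a product of $112$ alternating elements of $G_A$ of height at least $m$.
\end{proposition}

\begin{proof}
Call a clopen subset $T$ of a block $D$ \emph{thick} if $\sat T=\sat D$ and $I(T)=I(D)$.

\textbf{Step 1}: We write $c=c_D$ as a product of four elements of $G_D\cap E(\sat D)$, each fixing a thick set pointwise.

Let $A_1,A_2,A_3$ be the unions of the first, second and third levels in C1. These sets are thick. Let $\theta$ be a transposition exchanging $A_1$ and $A_2$. Choose a clopen $A_0\subseteq A_1$ that contains the closed set $\{x\in A_1\mid cx=x\}$ and misses the closed set $\{x\in A_1\mid cx=\theta x\}$. Let $\theta_0$ be the part of $\theta$ that exchanges $A_0$ and $\theta A_0$. Then $\theta_0$ fixes $A_3$ pointwise, and $c'=\theta_0c$ moves every point of $A_1$.

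Partition $A_1$ into sets that are disjoint from their images under $c'$. Running through these sets and adding as many points as possible from each, we obtain a clopen $T\subseteq A_1$ with $T\cap c'T=\emptyset$ and $A_1\subseteq T\cup c'T\cup c'^{-1}T$. So $T$ is thick. Let $\theta_1$ be the transposition exchanging $x$ and $c'x$ for those $x\in T$ with $c'x\in A_2$, and let $\theta_2$ do the same for the other $x\in T$. Then $\theta_1$, $\theta_2$ and $\theta_2\theta_1c'$ fix $A_3$, $A_2$ and $T$ pointwise, respectively. The required factorisation is $c=\theta_0\theta_1\theta_2(\theta_2\theta_1c')$.

It is therefore enough to obtain the bound $28$ when each $c_D$ fixes a thick set $T_D$ pointwise.

\textbf{Step 2}: Let $T_j$ be the union of the $T_D$, and $c_j$ the product of the $c_D$, over the blocks $D$ of $D_j$. Put $O=\bigcup T_j$. An orbit that is infinite in a union of blocks is either infinite in one of them or meets infinitely many. So C2 and thickness give
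\begin{equation}\label{eq:thick}
\sat(D_j\cap P)\subseteq I\Bigl(P\cap\bigcup_{i\geqslant j}T_i\Bigr)\qquad(P\in\mathcal P_j).
\end{equation}

We claim that $I(O\cap Q)$ is open for every clopen $Q\subseteq A$. Choose $j$ such that $Q$ is a union of members of $\mathcal P_j$. By~\eqref{eq:thick}, an orbit is infinite in $O\cap Q$ iff it is infinite in $Q\cap\bigcup_{i<j}T_i$ or it meets $Q\cap\bigcup_{i\geqslant j}T_i$. The first condition is open by Lemma~\ref{lem:finite}, and the second is clearly open.

\textbf{Step 3}: We construct integers $0=n_0<n_1<\cdots$, disjoint clopen subsets $R_0=\emptyset,R_1,\dots$ of $O$, and elements $f_j\in G_{R_{j-1}}$. Write
\[
O_j=O-\bigcup_{i<j}R_i,\qquad
\gamma_j=\prod_{n_{j-1}<i\leqslant n_j}c_i,\qquad
C_j=\bigcup_{n_{j-1}<i\leqslant n_j}(D_i-T_i),
\]
so that $\gamma_j\in G_{C_j}$. We require that, for $j\geqslant1$:
\begin{enumerate}[label=(\roman*)]
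\item $R_0\cup\dots\cup R_{j-1}\subseteq T_1\cup\dots\cup T_{n_j}$;
\item $f_j\gamma_j\in G_{\mathcal P_j}$, and its component on each $P\in\mathcal P_j$ lies in $E(I(O_j\cap P))$.
\end{enumerate}
By~\eqref{eq:thick} we can start with $n_1=1$ and $f_1=1$.

Suppose that (i) and (ii) hold for $j$. Write each $P\in\mathcal P_j$ as a disjoint union $P_1\cup P_2$, where each $P_l$ is empty or belongs to $\mathcal P_{j+1}$. By Step 2, Proposition~\ref{prop:step} applies to the component of $f_j\gamma_j$ on $P$, with the open sets $O_j\cap P_l$ and with $C=P\cap(R_{j-1}\cup C_j)$. Combining the results over all $P$, we obtain $R_j\subseteq O_j$ and $f_{j+1}\in G_{R_j}$ with
\begin{equation}\label{eq:telescope}
f_j\gamma_j=a_jf_{j+1}.
\end{equation}
Here $a_j$ is a product of $14$ finite alternating elements of height at least $m+j$. Each of their towers lies in $R_{j-1}\cup C_j\cup R_j$ and in one member of $\mathcal P_j$. Moreover, for $P'\in\mathcal P_{j+1}$ we have $I(O_{j+1}\cap P')=I(O_j\cap P')$, and $f_{j+1}$ preserves $P'$ with component in $E(I(O_{j+1}\cap P'))$.

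By compactness, choose $n_{j+1}>n_j$ so that (i) holds for $j+1$. If $i>n_j$, then $i\geqslant j+1$, so each block $D$ of $D_i$ lies in some $P'\in\mathcal P_{j+1}$. By~\eqref{eq:thick} and (i) for $j$,
\[
\sat D\subseteq I(O_j\cap P')=I(O_{j+1}\cap P').
\]
Hence (ii) holds for $j+1$.

\textbf{Step 4}: The sets $R_j$ and $C_j$ are all disjoint from one another, and $a_j=f_j\gamma_jf_{j+1}^{-1}$ by~\eqref{eq:telescope}. Checking on each of these sets, we find that
\[
\prod_Dc_D=\prod_j\gamma_j=\Bigl(\prod_{j\text{ odd}}a_j\Bigr)\Bigl(\prod_{j\text{ even}}a_j\Bigr).
\]
The sets $R_{j-1}\cup C_j\cup R_j$ are disjoint for distinct $j$ of the same parity. As $j\to\infty$, the heights of the towers tend to infinity and their diameters tend to $0$. So each bracket is a product of $14$ alternating elements of height at least $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BG}]
Let $\Omega_1=\overline{\Delta(A)}$, which is open in $G_A$. We show that a comeagre subset $Z$ of $\Omega_1$ consists of elements of the form treated in Proposition~\ref{prop:chain}. This suffices: $Z$ meets $gZ^{-1}$ for every $g\in\Omega_1$, and so $\Omega_1=ZZ$. We describe a winning strategy for the second player in the Banach--Mazur game on $\Omega_1$~\cite[Theorem~8.33]{Kechris}.

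Suppose that $D_1,\dots,D_{j-1}$ have been chosen. Put $N_j=A-\bigcup_{i<j}D_i$ and
\[
\Omega_j=\prod_D\overline{[G_D,G_D]}\times\prod_{P\in\mathcal P_j}\overline{\Delta(N_j\cap P)},
\]
where $D$ runs over the blocks of $D_1,\dots,D_{j-1}$. By Lemma~\ref{lem:cutoff}, this is an open subgroup of $G_A$. The first player plays a non-empty open set $V\subseteq\Omega_j$. Choose $g_j\in V$ whose component on each $N_j\cap P$ lies in $[G_{K_P},G_{K_P}]$, for some compact open $K_P\subseteq Y_{N_j\cap P}$.

If $j>1$, consider a block $D=D_{j-1}\cap P'$, where $P'\in\mathcal P_{j-1}$. The previous move will have ensured that $D\subseteq Y_{N_{j-1}\cap P'}$. So an orbit meeting $F_D$ is infinite in $N_j\cap P'$, and therefore meets $Y_{N_j\cap P}$ for some $P\in\mathcal P_j$ with $P\subseteq P'$. Since $F_D$ is compact, we can enlarge the sets $K_P$ so that every such orbit meets some $K_P$ with $P\subseteq P'$. We do this for every block of $D_{j-1}$.

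By TW2, cover each $K_P$ by disjoint towers in $Y_{N_j\cap P}$ of heights $3$, $4$ or $5$. Let $D_j$ be the union of all these towers. Then $g_j\in\Omega_{j+1}$, and the second player plays $V\cap\Omega_{j+1}$.

The resulting sequence $(D_j)$ satisfies C1. An orbit meeting a block $D_j\cap P$ is either infinite in that block or meets $D_{j+1}\cap P$, and repeating this observation gives C2. Suppose that $g$ lies in every $\Omega_j$. Then $g$ preserves each block $D$, with component in $\overline{[G_D,G_D]}\subseteq E(\sat D)$. It fixes $\bigcap N_j$ pointwise, as the mesh of $\mathcal P_j$ tends to $0$. So $g$ has the required form.
\end{proof}

\section{\label{sec:AC}Automatic continuity and the small index property}

We now show that $\BG(k)$ implies both properties. Separativity is not assumed until Theorem~\ref{thm:main}.

\subsection{Subgroups of small index}

We begin with two lemmas on products. The first uses almost disjoint sets, in the manner of~\cite{DNT,RS}. The second rests on McKenzie's observation~\cite{McKenzie} about large families of commuting non-abelian subgroups; see also Thomas~\cite{Thomas} for subgroups of small index in products of finite simple groups.

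\begin{lemma}\label{lem:AD}
Let $K_n$ $(n\in\N)$ be countable discrete groups, let $a_n,b_n\in K_n$, and write $K_I=\prod_{n\in I}K_n\leqslant K_{\N}$. Suppose that $V\subseteq K_{\N}$, and that for each infinite $I$ the closure of $V\cap K_I$ is a neighbourhood of $1$ in $K_I$. Then $[a_n,b_n]=[x,y]$ for some $n$ and some $x,y\in V$.
\end{lemma}

\begin{proof}
Take an uncountable family of infinite subsets of $\N$ with finite pairwise intersections. For some $r$, uncountably many of its members $I$ are such that the closure of $V\cap K_I$ contains $K_{I-[0,r)}$. Two of these, $I$ and $I'$, share some $n\geqslant r$. Choose $x\in V\cap K_I$ and $y\in V\cap K_{I'}$ with $n$th coordinates $a_n$ and $b_n$, and with trivial coordinates elsewhere in $I\cap I'$.
\end{proof}

\begin{lemma}\label{lem:corona}
Let $\Pi=\prod\Alt(m_j)$, where $m_j\to\infty$, and let $\Pi_0$ be the direct sum of the factors. Then $\Pi/\Pi_0$ has no proper subgroup of index less than $2^{\aleph_0}$, and no non-trivial homomorphism to a Polish group.
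\end{lemma}

\begin{proof}
Let $\Lambda$ be the simple group of finitely supported even permutations of $\{0,1\}^{\N}$. It contains $2^{\aleph_0}$ pairs $(a_i,b_i)$ such that $a_i$ commutes with $b_{i'}$ iff $i\neq i'$. Under any embedding of $\Lambda$ in a topological group, the $b_i$ therefore form a discrete subspace. So $\Lambda$ has no non-trivial homomorphism to a group of weight less than $2^{\aleph_0}$. This covers Polish groups, and symmetric groups on fewer than $2^{\aleph_0}$ points. It remains to show that homomorphic images of $\Lambda$ generate $\Pi/\Pi_0$.

For large $j$, let $n_j$ be greatest such that $2^{2^{n_j}}\leqslant m_j$. Identify at least half of the $m_j$ points with disjoint copies of the power set of $\{0,1\}^{n_j}$. An element of $\Lambda$ induces, for all large $j$, an even permutation of $\{0,1\}^{n_j}$ by acting on initial segments of the points that it moves. It therefore induces an even permutation of the $m_j$ points. This defines a homomorphism $\Lambda\to\Pi/\Pi_0$.

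The image of a $3$-cycle is represented by $(z_j)$, where for large $j$ the permutation $z_j$ consists of $q_j\geqslant m_j/8$ disjoint $3$-cycles and at least two fixed points. All permutations of this cycle type are conjugate in $\Alt(m_j)$. By squaring some cycles and cancelling the rest, we see that any product of at most $q_j$ disjoint $3$-cycles is a product of two conjugates of $z_j$. So every element of order dividing $3$ is a product of six conjugates.

Every even permutation has the form $\sigma\rho\sigma'$, where $\sigma$ and $\sigma'$ are even with square $1$, and $\rho$ is a product of two $2$-cycles. Each of these three factors is a product of two elements of order dividing $3$. So every element of $\Pi/\Pi_0$ is a product of $36$ conjugates of $(z_j)\Pi_0$.
\end{proof}

\begin{theorem}\label{thm:SIP}
If $G$ satisfies $\BG(k)$ for some $k$, then $G$ has the small index property.
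\end{theorem}

\begin{proof}
In any Polish group, a subgroup of index less than $2^{\aleph_0}$ has open closure, since the coset space of a closed non-open subgroup is a perfect Polish space. Let $H$ be such a subgroup of $G$. Replacing $G$ by some $G_{\mathcal P}$, we may assume that $H$ is dense.

We claim that $H$ contains the cyclic level permutation $t$ of any tower of height $3$ in $Y_X$. Let $x$ lie in the first level. Choose disjoint clopen sets $B_n$ with diameters tending to $0$, each containing three points of the orbit of $x$. Then $[G_{B_n},G_{B_n}]\leqslant H$ for some $n$. For otherwise we could choose $a_n,b_n\in G_{B_n}$ with $[a_n,b_n]\notin H$, contrary to Lemma~\ref{lem:AD} with $K_n=\langle a_n,b_n\rangle$ and $V=H\cap\prod K_n$.

The part of the tower over a small neighbourhood of $x$ is carried into this $B_n$ by an element of $G$, and so by an element of $H$. The corresponding part of $t$ is a commutator of two transpositions of its levels, so it lies in $H$. The claim follows by compactness.

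Let $m$ exceed the size of every finite orbit (Lemma~\ref{lem:finite}). An alternating system of height at least $m$ lies in $Y_X$, so $H$ contains each of its factors $\Alt(m_j)$. By Lemma~\ref{lem:corona}, $H$ contains their full product. Hence $H$ is open, by $\BG(k)$.
\end{proof}

\subsection{The oscillation of a homomorphism}

Let $\pi\colon G\to H$ be a homomorphism to a Polish group. Fix a compatible left-invariant metric $d\leqslant1$ on $H$. Write $\|h\|=d(h,1)$ for $h\in H$, and $\|g\|=\|\pi g\|$ for $g\in G$. Then $\|gh\|\leqslant\|g\|+\|h\|$ and $\|g^{-1}\|=\|g\|$.

\begin{definition}[\emph{Oscillation}]
For a closed subgroup $K$ of $G$, let
\[
\osc K=\inf_U\,\sup_{g\in U}\|g\|,
\]
where $U$ runs over the neighbourhoods of $1$ in $K$. Let $S(K)$ be the set of limits of sequences $(\pi g_n)$ with $g_n\to1$ in $K$. This is the \emph{characteristic group} of $\pi|_K$ in the sense of~\cite{RSu}.
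\end{definition}

Thus $\pi$ is continuous iff $\osc G=0$. We record three standard facts.
\begin{description}
\item[O1] \emph{For $\eta>0$, the elements of $K$ of norm less than $\eta$ are dense in some open subgroup of $K$.} Indeed, $K$ is covered by countably many sets whose images have diameter less than $\eta$, and one of these sets is somewhere dense.
\item[O2] \emph{$\osc K=\sup\{\|s\|\mid s\in S(K)\}$.} The closure of the graph of $\pi|_K$ is a Polish group, and its projection onto $K$ is open by the open mapping theorem. So given $\eta>0$, each $g$ near $1$ has a lift $(g,h)$ with $\|h\|<\eta$, and then $(\pi g)h^{-1}\in S(K)$.
\item[O3] \emph{For clopen $A$ and $B$ we have $\osc G_{A\cup B}\leqslant\osc G_A+\osc G_B$. If $gA\subseteq B$, then $\osc G_A\leqslant\osc G_B+2\|g\|$.} The first holds because $G_A\times G_{B-A}$ is open in $G_{A\cup B}$, and the second follows by conjugation.
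\end{description}

\begin{lemma}\label{lem:tail}
Let $a_1,a_2,\dots$ be the components of an alternating element on the towers of an infinite alternating system. Then $\|\prod_{j\geqslant n}a_j\|\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Let $\Pi\leqslant G$ be the product of alternating groups given by the system, and $\Pi_0$ the direct sum. If $\pi$ were not continuous on $\Pi_0$, there would be $\eta>0$ and elements of norm at least $4\eta$ in infinitely many disjoint finite subproducts $K_n$. These elements are commutators in $K_n$. By O1, this contradicts Lemma~\ref{lem:AD} with $V=\{x\mid\|x\|<\eta\}$.

So $\pi|_{\Pi_0}$ extends to a continuous homomorphism $\pi_0\colon\Pi\to H$. As $\Pi_0$ is normal, $\rho(g)=\pi_0(g)^{-1}\pi(g)$ centralises $\pi_0(\Pi_0)$, and hence $\pi_0(\Pi)$. It follows that $\rho$ is a homomorphism on $\Pi$. It vanishes on $\Pi_0$, so it is trivial by Lemma~\ref{lem:corona}. The result follows, since $\prod_{j\geqslant n}a_j\to1$.
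\end{proof}

We can now show that the finite orbits contribute nothing to the oscillation.

\begin{lemma}\label{lem:nearF}
Suppose that $G$ satisfies $\BG(k)$, and let $\eta>0$. Then $\osc G_N<\eta$ for some clopen set $N\supseteq F_X$.
\end{lemma}

\begin{proof}
Suppose not. We construct finite alternating elements $b_1,b_2,\dots$ with $\|b_n\|>\eta/2k$. All their towers will be disjoint from one another and from $F_X$. The towers of $b_n$ will have height at least $n$ and diameter less than $1/n$.

Let $N$ be the complement of the towers used for $b_1,\dots,b_{n-1}$, and let $\mathcal P$ be a partition of $N$ of mesh less than $1/n$. Let $m\geqslant n$ exceed the size of every finite orbit of $G$. As $\osc G_{\mathcal P}=\osc G_N\geqslant\eta$, some product of $k$ alternating elements of $G_{\mathcal P}$ of height at least $m$ has norm greater than $\eta/2$. One factor has norm greater than $\eta/2k$. By Lemma~\ref{lem:tail}, so does a product $b_n$ of finitely many of its components. Its towers miss $F_X$ by the choice of $m$.

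All these towers together form an alternating system, and $\prod b_n$ contradicts Lemma~\ref{lem:tail}.
\end{proof}

\subsection{Centralisers of elements of order three}

Let $B_1,B_2,B_3$ be disjoint clopen sets, possibly empty. A \emph{rotation} of $(B_1,B_2,B_3)$ is an element $t\in G_{B_1\cup B_2\cup B_3}$ with $tB_1=B_2$, $tB_2=B_3$ and $t^3=1$. We write $G^t$ for the closed subgroup of elements that commute with $t$ and preserve each $B_i$. Restriction gives an isomorphism of topological groups
\begin{equation}\label{eq:centraliser}
G^t\cong G_{B_1}\times G_{X-(B_1\cup B_2\cup B_3)}.
\end{equation}
The right side is a closed full group, and it satisfies $\BG(k)$ if $G$ does.

\begin{proposition}\label{prop:rotation}
Suppose that $G$ satisfies $\BG(k)$, and let $\delta>0$. There is a rotation $t$ of some $(B_1,B_2,B_3)$ such that:
\begin{enumerate}
\item $\|t\|<\delta$;
\item $\osc G\leqslant15\osc G_{B_1}+\delta$;
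\item $\osc G^t\geqslant\osc G-\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
By O2, choose $s\in S(G)$ with $\|s\|>\osc G-\delta$. Consider the group words
\[
u(g,t,r)=g\,[g^{-1}tgt^{-1},r],\qquad w(g,t,r_2,r_3)=u\bigl(u(g,t,r_2),t,r_3\bigr).
\]
We have $w(s,1,1,1)=s$. So we can choose $\eta>0$ with $46\eta<\delta$ such that, in $H$,
\begin{equation}\label{eq:word}
\|w(s',h_1,h_2,h_3)\|>\osc G-\delta\quad\text{whenever }d(s',s)<\eta\text{ and all }\|h_i\|<10\eta.
\end{equation}
Call an element of $G$ \emph{small} if its norm is less than $\eta$.

\textbf{Step 1}: By O1, the small elements of some $U=G_{\mathcal Q}$ are dense in $U$, where $\mathcal Q$ partitions $X$. Lemma~\ref{lem:nearF}, applied to $U$, gives a clopen set $N$ that contains the finite orbits of $U$ and has $\osc G_N<\eta$. Cover $X-N$ by disjoint towers for $U$ of heights $3$, $4$ or $5$. Let $X_i$ be the union of the $i$th levels, and let $\phi_i$ be the tower isomorphism from a subset of $X_1$ onto $X_i$. For $i\leqslant3$ the domain of $\phi_i$ is all of $X_1$.

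Now repeat this inside $X_1$. There is a partition $\mathcal Q'$ of $X_1$ such that the small elements of $U'=U_{\mathcal Q'}$ are dense in $U'$. There is a clopen $N'\subseteq X_1$ with $\osc G_{N'}<\eta$ such that $X_1-N'$ is covered by disjoint towers for $U'$ of heights $2$ or $3$. Let $B,B',B''$ be the unions of their first, second and third levels.

The space $X$ is covered by $N$ together with the images of $N'$, $B$, $B'$ and $B''$ under $\phi_1,\dots,\phi_5$. Each image of $N'$ is carried into $N'$ by an element of $U$, and hence by a small element. Similarly, each of the other fifteen images is carried into $B$ by a small element. By O3,
\[
\osc G\leqslant\eta+5\cdot3\eta+15(\osc G_B+2\eta).
\]
This gives (b), with $B_1=B$.

\textbf{Step 2}: Choose a small $v\in U'$ with $vB=B'$; it is supported in $X_1$. By approximating the transposition of $X_1-B$ with $\phi_2(X_1-B)$, choose a small $y\in U$ such that
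\[
yB=B,\qquad yB'=\phi_2B',\qquad yX_1=B\cup\phi_2(X_1-B).
\]
Then $v'=yvy^{-1}$ is supported in $yX_1$, maps $B$ to $\phi_2B'$, and fixes $B'$ pointwise. Let $\sigma$ be the transposition of $B$ and $B'$ that agrees with $v$ on $B$. Since $v$ and $\sigma$ agree on $yX_1$, we have
\[
t:=[v,v']=[\sigma,v']=\sigma\cdot v'\sigma v'^{-1}.
\]
The second factor is a transposition of $B'$ and $\phi_2B'$. So $t$ is a rotation of $(B_1,B_2,B_3)=(B,B',\phi_2B')$. Also $\|t\|\leqslant2\|v\|+2\|v'\|<8\eta$, which gives (a).

\textbf{Step 3}: Put $B_4=\phi_3B$ and $B_5=\phi_3B'$. Every permutation of the five disjoint sets $B_i$ is induced by an element of $U$, and so by a small element. Conjugating $t$, we obtain for $i=2,3$ a rotation $r_i$ of $(B_i,B_4,B_5)$ with $\|r_i\|<10\eta$.

Suppose that $g\in G$ preserves all five sets. Then $c=g^{-1}tgt^{-1}$ preserves them and is supported in $B_1\cup B_2\cup B_3$. So $[c,r_i]$ agrees with $c$ on $B_i$ and is supported in $B_i\cup B_4$. Hence $u(g,t,r_i)$ preserves all five sets, agrees with $tgt^{-1}$ on $B_i$, and agrees with $g$ on the other two of $B_1,B_2,B_3$. It follows that $w(g,t,r_2,r_3)$ agrees with $g$ on $B_1$, with $tgt^{-1}$ on $B_2$, and with $t^2gt^{-2}$ on $B_3$. It therefore lies in $G^t$.

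Take $g_n\to1$ with $\pi g_n\to s$. Then $w(g_n,t,r_2,r_3)\to w(1,t,r_2,r_3)=1$. For large $n$ these elements lie in $G^t$, and by~\eqref{eq:word} they have norm greater than $\osc G-\delta$. This gives (c).
\end{proof}

\begin{theorem}\label{thm:AC}
If $G$ satisfies $\BG(k)$ for some $k$, then $G$ has automatic continuity.
\end{theorem}

\begin{proof}
A separable group embeds in a product of second countable groups~\cite{Guran}, and each of these embeds in a Polish group. So it is enough to consider $\pi\colon G\to H$ as above.

Let $\varepsilon>0$ and put $K_0=G$. Using~\eqref{eq:centraliser} to regard each $K_j$ as a closed full group, apply Proposition~\ref{prop:rotation} to $\pi|_{K_j}$ with $\delta=2^{-j-1}\varepsilon$. This gives a rotation $t_j\in K_j$, and we put $K_{j+1}=K_j^{t_j}$. Then $\osc K_j\geqslant\osc G-\varepsilon$ for all $j$.

We claim that for some $j$ there is an open subgroup $U$ of $K_j$ such that every coset $gK_{j+1}$ with $g\in U$ contains an element of norm less than $\varepsilon$.

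Suppose not. Cover $G$ by sets $W_0,W_1,\dots$ whose images have diameter less than $\varepsilon$. Starting from $h_0=1$ and $U_0=G$, we choose $h_j\in G$ and open subgroups $U_j$ of $K_j$ such that
\[
h_{j+1}U_{j+1}\subseteq h_jU_j-W_j.
\]
If $h_jU_j$ misses $W_j$, put $h_{j+1}=h_j$. Otherwise choose $h\in h_jU_j\cap W_j$, and choose $g\in U_j$ such that $gK_{j+1}$ contains no element of norm less than $\varepsilon$. Then $hgK_{j+1}$ misses $W_j$, and we put $h_{j+1}=hg$. In either case, take $U_{j+1}\leqslant U_j\cap K_{j+1}$ so small that $h_{j+1}U_{j+1}$ has diameter less than $2^{-j}$ in a fixed complete metric on $G$. These closed cosets have a common point, which lies in no $W_j$. This contradiction proves the claim.

Take $j$ and $U$ as in the claim, and let $t_j$ be a rotation of $(B_1,B_2,B_3)$. As $K_{j+1}$ centralises $t_j$, we have $\|gt_jg^{-1}\|<3\varepsilon$ for all $g\in U$. By TW5, every commutator of elements of $U\cap(K_j)_{B_1}$ has norm less than $12\varepsilon$. So $\osc(K_j)_{B_1}\leqslant12k\varepsilon$, by Remark~\ref{rem:BG}. Proposition~\ref{prop:rotation}(b) now gives
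\[
\osc G\leqslant\osc K_j+\varepsilon\leqslant(180k+2)\varepsilon.
\]
As $\varepsilon$ was arbitrary, $\pi$ is continuous.
\end{proof}

\subsection{The classification}

\begin{theorem}[Main theorem]\label{thm:main}
Let $G$ be a separative closed full group on $X$; for example, the homeomorphism group of a separative $\omega$-Stone space. Then the following are equivalent:
\begin{enumerate}
\item $G$ has automatic continuity;
\item $G$ has the small index property;
\item $\overline{[U,U]}$ is open for every open subgroup $U$ of $G$;
\item for every clopen $A\subseteq X$, the group $\overline{\Sigma_A}$ is open in $G_A$, and $A$ has a partition each member of which meets each finite orbit of $G_A$ at most once;
\item $G$ satisfies $\BG(224)$.
\end{enumerate}
For an arbitrary closed full group, \textup{(e)} implies each of the other conditions, and each of them implies \textup{(c)}.
\end{theorem}

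\begin{proof}
Condition (e) implies (a) and (b) by Theorems~\ref{thm:AC} and~\ref{thm:SIP}. It implies (c) by Remark~\ref{rem:BG}. It implies (d) by Lemma~\ref{lem:finite}, since alternating elements of $G_A$ lie in $\overline{\Sigma_A}$.

(a) or (b) $\Rightarrow$ (c): In both cases every subgroup of countable index is open; for (a), consider the action on its cosets. Suppose that $U$ is an open subgroup and that $[U,U]$ is not open. Choose $g_n\to1$ in $U-[U,U]$. The subgroup of $U/[U,U]$ generated by their images embeds in a countable divisible abelian group $\Lambda$, and this embedding extends to $U/[U,U]$. The kernel of the resulting map $U\to\Lambda$ has countable index in $G$ and contains no $g_n$. So it is not open, a contradiction.

(d) $\Rightarrow$ (c): Let $\mathcal P$ be the partition of $A$ given by (d). As $\prod_{P\in\mathcal P}\overline{\Sigma_P}$ is open in $G_A$, it is enough to show that each transposition $\sigma\in G_{\mathcal P}$ lies in the normal subgroup $[G_A,G_A]G_{\mathcal R}$, for every partition $\mathcal R$ of $A$. A point $x$ moved by $\sigma$ has an infinite orbit under $G_A$, and infinitely many points of that orbit lie in one member of $\mathcal R$. So the part of $\sigma$ exchanging small neighbourhoods of $x$ and $\sigma x$ is conjugate in $G_A$ to an element of $G_{\mathcal R}$. By compactness, $\sigma$ is a finite product of such parts.

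Finally, (c) $\Rightarrow$ (e) for separative $G$ is Theorem~\ref{thm:BG}.
\end{proof}

\section{\label{sec:examples}Primitive spaces and other applications}

\subsection{Primitive spaces and trim partitions}

A non-empty compact open set is \emph{pseudo-indecomposable} if, whenever it is split into two clopen parts, one part is homeomorphic to the whole. An $\omega$-Stone space $W$ is \emph{primitive} if each compact open set is a finite disjoint union of such sets.

Let $W$ be primitive. We use the notation of~\cite{Apps}. Let $\mathscr S$ be the set of homeomorphism types of pseudo-indecomposable subsets of $W$, and call a compact open set of type $p$ \emph{$p$-trim}. Write $q<p$ if $q+p\cong q$, and let $\mathscr S^d=\{p\mid p\nless p\}$. Let $X_p$ be the set of points with a neighbourhood base of $p$-trim sets, and put $T(A)=\{p\mid A\cap X_p\neq\emptyset\}$. The sets $X_p$ form the \emph{canonical trim partition}. We need the following facts from \cite[Proposition~2.3, Theorems~3.17 and~4.21, Corollary~4.23]{Apps}.
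\begin{description}
\item[P1] A $q$-trim set meets $X_p$ iff $q\leqslant p$. The intersection is infinite if $q<p$, and is a single point if $q=p\in\mathscr S^d$.
\item[P2] Each $X_p$ is an orbit of $\Homeo(W)$. The only orbits with isolated points are the $X_p$ with $p\in\mathscr S^d$.
\item[P3] A compact open set $A$ has a partition into trim sets whose types are the minimal elements $p$ of $T(A)$. There are $|A\cap X_p|$ sets of type $p$ if $p\in\mathscr S^d$, and there is one otherwise.
\end{description}
Applying P3 to $W\times\N$, we see that $2A\cong2B$ implies $A\cong B$. So $W$ is separative.

\begin{definition}[\emph{Cuts and flux}]
Let $G=\Homeo(W)$ act on $X=W\cup\{\infty\}$, let $A\subseteq X$ be clopen, and let $p\in\mathscr S^d$. A \emph{$p$-cut} of $A$ is a compact open set $E\subseteq A\cap W$ such that no $q<p$ belongs to both $T(E)$ and $T(A-E)$. The \emph{flux} of $g\in G_A$ through it is
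\[
\chi(g)=|X_p\cap(gE-E)|-|X_p\cap(E-gE)|.
\]
\end{definition}

The compact sets $gE-E$ and $E-gE$ have types contained in $T(E)\cap T(A-E)$. So both terms are finite by P1, and $\chi\colon G_A\to\mathbb Z$ is a continuous homomorphism.

\begin{theorem}[Primitive spaces]\label{thm:primitive}
Let $W$ be a primitive $\omega$-Stone space. Then $\Homeo(W)$ has automatic continuity, or equivalently the small index property, iff every compact open $K\subseteq W$ lies in a compact open $K'\subseteq W$ such that both of the following hold for all $p\in\mathscr S^d$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item if $X_p-K$ is finite, then $|X_p-K'|\leqslant1$;
\item if $E$ is a $p$-cut of $X-K$, then $(X_p-K')\cap E$ or $(X_p-K')-E$ is finite.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose first that $G$ is locally perfect, and let $A=X-K$. Choose a clopen neighbourhood $B=X-K'$ of $\infty$ in $A$ with $G_B\leqslant\overline{[G_A,G_A]}$. Then (i) holds, as in the proof of Lemma~\ref{lem:finite}. Suppose that (ii) fails for $E$. We can then find disjoint $p$-trim sets $Z_n$ $(n\in\mathbb Z)$ such that $Z_1,Z_2,\dots$ lie in $B\cap E$ and converge to a point, while $Z_0,Z_{-1},\dots$ lie in $B-E$ and converge to a point of $X$. A shift taking each $Z_n$ to $Z_{n+1}$ lies in $G_B$ and has non-zero flux. This is impossible, as $\chi$ vanishes on $\overline{[G_A,G_A]}$.

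Conversely, assume the stated condition. We verify Theorem~\ref{thm:main}(d). By P2, the finite orbits of $G_A$ in $W$ have the form $X_p\cap A$ with $p\in\mathscr S^d$. By P1 and P3, only finitely many of these meet any given compact open subset of $A\cap W$. Together with (i), this shows that only finitely many have more than one point. So the partition required in (d) exists.

It remains to show that $\overline{\Sigma_A}$ is open in $G_A$. By partitioning, it is enough to show that $G_B\leqslant\overline{\Sigma_A}$ in two cases: when $A=B$ is trim, and when $A=X-K$ and $B=X-K'$. In both cases, one side of any $p$-cut of $A$ contains only finitely many points of $X_p\cap B$. In the second case this is (ii). In the first, one side has type $T(A)$, so the other contains no type $q<p$. Hence every flux on $G_A$ vanishes on $G_B$.

Let $g\in G_B$, and let $\{R_i\}$ be a partition of $A$. We must find $e\in\Sigma_A$ with $eR_i=gR_i$ for all $i$. Put $C_i=R_i\cap gR_i$.

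We first arrange that $T(C_i)=T(R_i)$ for all $i$. If $p\in T(R_i)-T(C_i)$, choose $x\in R_i\cap X_p$. Then $x\in R_i-gR_i$ and $gx\in gR_i-R_i$. Multiply $g$ on the left by a transposition in $G_B$ that exchanges a small neighbourhood $V$ of $x$ with $gV$. This adds $V$ to $C_i$ and shrinks no $C_j$. Finitely many such steps suffice, since each of the original sets $R_i-C_i$ is a finite union of trim sets.

Now partition $A-\bigcup C_i$ into trim sets $Z$, each contained in some $R_{\alpha(Z)}\cap gR_{\beta(Z)}$. Any labelling of the sets $Z$ by indices gives an indexed partition of $A$, whose $i$th member is $C_i$ together with the sets labelled $i$. We must pass from the labelling $\alpha$ to the labelling $\beta$ by elements of $\Sigma_A$.

Call $i$ and $j$ \emph{$p$-adjacent} if some $q<p$ lies in $T(R_i)\cap T(R_j)$. Two moves are available. A transposition exchanges the labels of two sets of the same type. Also, if $i\neq j$ are $p$-adjacent through $q$, we can change the label of a $p$-trim set $Z$ from $i$ to $j$. To do so, take $q$-trim sets $Q_i\subseteq C_i$ and $Q_j\subseteq C_j$, exchange $Q_i\cup Z$ with $Q_j$, and then exchange $Q_i$ with $Q_j$.

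If $p<p$, then $\alpha(Z)$ and $\beta(Z)$ are $p$-adjacent for every $p$-trim $Z$, so the second move deals with these sets. For $p\in\mathscr S^d$, it is enough to show that $\alpha$ and $\beta$ assign equally many $p$-trim sets to each component of the $p$-adjacency graph. We need only check those components for which the union $E$ of the corresponding $R_i$ omits $\infty$. Such an $E$ is a $p$-cut, and by P1 the difference of the two counts is the flux of $g$ through $E$. This is $0$, as required.
\end{proof}

A primitive space is \emph{bounded}~\cite{Apps} if the union of the relatively compact sets $X_p$ is relatively compact.

\begin{corollary}\label{cor:bounded}
The homeomorphism group of a bounded primitive $\omega$-Stone space has automatic continuity and the small index property. In particular, so does the automorphism group of every countable primitive Boolean algebra.
\end{corollary}

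\begin{proof}
Let $K'$ contain $K$ and every relatively compact $X_p$. Then (i) is clear. Suppose that a compact open set $E\subseteq W-K$ contains infinitely many points of $X_p-K'$. Then $X_q$ meets $E-K'$ for some $q<p$. So $X_q$ is not relatively compact, and it meets $W-(K\cup E)$. Hence $E$ is not a $p$-cut of $X-K$.
\end{proof}

\begin{remark}
A trim set is a stable neighbourhood of one of its points. So automatic continuity for \emph{compact} primitive spaces is also within reach of the method of~\cite{BDR}. That method needs stable neighbourhoods, which are not available at the point at infinity of a general primitive space, or in Example~\ref{ex:BDR} and Corollary~\ref{cor:measure} below.
\end{remark}

\begin{example}\label{ex:Apps}
In~\cite[Example~3.33]{Apps} there are two primitive spaces with the same extended PO system. Their types are $a_n$, $b_n$ and $c$ $(n\geqslant0)$, with order generated by $a_n>a_{n+1}$ and $a_n>b_n>c$, and with $\mathscr S^d=\{a_n,c\}$. The set $X_c$ is a single point. The sets $X_{b_n}$ are relatively compact and the sets $X_{a_n}$ are not. One of the spaces is bounded, so its group has automatic continuity.

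In the other space, take $K\supseteq X_c$. Given $K'$, choose $n$ with $X_{b_n}\nsubseteq K'$. Let $E$ be a finite union of $b_n$-trim subsets of $W-K$ that covers $X_{b_n}-K$. Then $E$ is an $a_n$-cut for which (ii) fails. So this group has neither property, although it has no finite orbit with more than one point.
\end{example}

\subsection{Unstable spaces and invariant measures}

We first answer~\cite[Question~1.5]{BDR}.

\begin{proposition}
There is a compact metrisable Stone space $X$ such that $\Homeo(X)$ has no non-trivial finite quotient and does not have automatic continuity.
\end{proposition}

\begin{proof}
With the types of Example~\ref{ex:Apps}, let $W$ be the disjoint union of one $b_n$-trim set for each $n$. The $n$th summand is an $a_n$-cut, so $\Homeo(W)$ is not locally perfect. Let $Z=W\cup\{z\}$ be the one-point compactification of $W$, and let $X=(\N\times Z)\cup\{\infty\}$ be that of $\N\times Z$.

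The point $z$ is the only point of $Z$ at which infinitely many types $b_n$ accumulate. So $\Homeo(Z)=\Homeo(W)$, and $G=\Homeo(X)$ is not locally perfect. By the last part of Theorem~\ref{thm:main}, $G$ does not have automatic continuity. Also $G$ fixes $\infty$, which is the only limit point of the set of points at which infinitely many types $b_n$ accumulate.

Write $Z_I=I\times Z$ for $I\subseteq\N$. Given $g\in G$, we can choose infinite sets $I$, $J$ and $J'$ recursively so that $Z_I\cup gZ_I$, $Z_J$ and $Z_{J'}$ are disjoint. Compose $g$ with an involution exchanging $gZ_I$ and $Z_J$, and then with a suitable involution exchanging $Z_J$ and $Z_I$. The result fixes $Z_I$ pointwise, and both involutions fix $Z_{J'}$ pointwise. So $G$ is generated by elements $h$ that fix some $Z_I$ pointwise, with $I$ infinite.

For such an $h$, choose $s\in\Sym(\N)\leqslant G$ such that the sets $s^n(\N-I)$ are disjoint. Then $h=[\prod_{n\geqslant0}s^nhs^{-n},s]$, as in~\cite{Anderson}. So $G$ is the normal closure of $\Sym(\N)$, which has no non-trivial finite quotient.
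\end{proof}

\begin{example}\label{ex:BDR}
Let $C$ be the Cantor set and $D$ any compact metrisable Stone space. Let $G$ be the group of homeomorphisms of $C\times D$ that preserve every set $C\times\{d\}$; equivalently, the group of continuous maps $D\to\Homeo(C)$. When $D$ is a convergent sequence, this is the example left undecided in~\cite[Section~3]{BDR}.

The group $G$ is closed and full. The isomorphism class of a compact open set is determined by its projection to $D$. So $2a=a$ for every class $a$, and $G$ is separative. Each $G_A$ is the group of continuous maps from a clopen subset of $D$ to $\Homeo(C)$. The locally constant maps are dense in it, and they form a perfect group by~\cite{Anderson}. So $G$ is locally perfect, and has automatic continuity and the small index property.
\end{example}

\begin{corollary}[Measure-preserving groups]\label{cor:measure}
Let $\varphi$ be a minimal homeomorphism of the Cantor set $X$. Let $G$ be the group of homeomorphisms that preserve every $\varphi$-invariant Borel probability measure. Then $G$ has automatic continuity and the small index property.
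\end{corollary}

\begin{proof}
The group $G$ is closed and full. Its orbits are dense, so no $G_A$ has a finite orbit. By Glasner and Weiss~\cite[Proposition~2.6]{GW}, two clopen sets that have equal measure for every invariant measure are carried to one another by an element of $G$. So isomorphic clopen subsets of $X$ have isomorphic complements.

Suppose that $a+[X]=b+[X]$ in $M(X)$. Intersecting the two decompositions gives $a=d+a'$, $b=d+b'$ and $[X]=a'+c=b'+c$. Hence $a'=b'$, and so $a=b$. Every class is a summand of a multiple of $[X]$, so $M(X)$ is cancellative. In particular, $G$ is separative.

If $g\in G_A$ and $R\subseteq A$ is clopen, cancellation provides a transposition $\tau$ of $R-gR$ and $gR-R$, and then $\tau g$ preserves $R$. Treating the members of a partition in turn, we see that $\Sigma_A$ is dense in $G_A$. So Theorem~\ref{thm:main}(d) holds.
\end{proof}

\begin{remark}
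The group in Corollary~\ref{cor:measure} is the closure of the full group of $\varphi$; see~\cite{IM}. Every good measure on the Cantor set is the unique invariant measure of some minimal homeomorphism~\cite{Akin}, so the corollary covers the group preserving any good measure. For Haar measure on $\{0,1\}^{\N}$, both properties follow from the existence of ample generics~\cite{KR}. That route is not available in general, since these groups need not have a comeagre conjugacy class; see~\cite{DKMN}.
\end{remark}

Separativity was used only in Lemmas~\ref{lem:cutoff} and~\ref{lem:fold}. We do not know whether it can be dispensed with.

\begin{question}
Is there a locally perfect closed full group that does not have automatic continuity? Can the homeomorphism group of a compact metrisable Stone space be such a group?
\end{question}

\end{document}
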